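\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{notation}[theor]{Notation}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dis}{\mathbf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Bi-Lipschitz Properties of Coorbit Embeddings: A Proof by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group act by linear isometries on a finite dimensional real inner product space. Balan and Tsoukanis proved that an embedding built from sorted coorbits is bi-Lipschitz as soon as it separates orbits. We prove this theorem by one short induction on the dimension of a subspace. The argument is self-contained and uses no limits, no compactness and no polyhedral geometry. It also allows composition with a linear map, and it gives an explicit lower Lipschitz bound.
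\end{abstract}

\section{Introduction}

Data in machine learning are often defined only up to a symmetry. A feature map for such data should be constant on orbits, should tell different orbits apart, and should distort the distances between orbits by a bounded factor. This paper concerns a family of maps for which the last property follows from the first two.

For sorting-based permutation invariant maps, this implication was proved in \cite{BHS}. For max filter banks it was posed as Problem 19 in \cite{CIMP}, and lower Lipschitz bounds were studied in \cite{MQ}. Balan and Tsoukanis \cite[Theorem 1.4]{BT} proved it for all \emph{coorbit embeddings}, a class that contains both constructions. They argue by contradiction, and build an orthogonal basis out of sequences along which the lower bound degenerates. Their method was extended to linear images of coorbit embeddings in \cite{BTW}.

The simplest earlier proof that we know is due to Sverdlov, Davidson, Dym and Amir \cite[Lemma 3.4]{SDDA}. They show that two nonnegative piecewise linear functions on a compact polytope are comparable if they have the same zeros, and they point out that this implies the theorem of \cite{BT}. Tsoukanis \cite[Theorem 1.2]{T} writes out the deduction, and gives another proof by showing that the optimal lower constant is attained. The deduction first replaces the orbit distance and the feature distance by their $\ell^1$ versions. It then cuts a cube into polytopes on which both are affine, applies the lemma, rescales, and returns to Euclidean norms. The lemma comes down to a comparison at vertices, using the theorem that a bounded polyhedron is the convex hull of finitely many points.

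The proof below needs none of these steps. If two vectors have different features, we perturb the pair so that one linear form, which measures the mismatch in one feature, becomes zero. The perturbation is proportional to the mismatch, and it moves the pair into one of finitely many hyperplanes, where induction applies. We never describe the regions on which the embedding is linear. About the orbit distance we use only that it is Lipschitz and vanishes when the features agree.

Some of the ideas are borrowed. Reading the theorem as a comparison of two functions of a pair $(x,y)$ with the same zeros is the viewpoint of \cite{SDDA}. The observation that feature differences are values of finitely many linear maps of $(x,y)$ appears in \cite[Section 3]{BT}, where it is used for dimension reduction. Our key inequality is an error bound of the type introduced by Hoffman \cite{H} and developed by Robinson \cite{R}, and enforcing linear equations one at a time is a familiar device in linear programming. Our contribution is the short direct argument, which assumes no result from these papers.

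The rest of this section fixes notation and states the results. Section \ref{sec:stab} contains the whole proof of the main theorem. Section \ref{sec:more} draws two further conclusions from that proof.

\subsection{Notation}

We follow the notation of \cite{BT}. Let $\Vc$ be a real inner product space of dimension $d\geq 1$, and let $G$ be a group of finite order $N$ that acts on $\Vc$ by orthogonal maps $U_g$. The orbit of $x$ is $[x]=\{U_gx: g\in G\}$. The set of orbits $\hat{\Vc}$ carries the metric
\[
\dis([x],[y])=\min_{g\in G}\norm{x-U_gy}.
\]
For a positive integer $n$ we write $[n]=\{1,\dots,n\}$. The norm on $\R^n$ is the Euclidean one.

\begin{notation}
Fix windows $\bw=(w_1,\dots,w_p)\in\Vc^p$ and a set $S\subset[N]\times[p]$ with $m$ elements. Let $\Phi_{i,j}(x)$ be the $j$-th largest of the $N$ numbers $\ip{U_gw_i}{x}$, $g\in G$, counted with multiplicity. The coorbit embedding is
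\[
\Phi=\Phi_{\bw,S}:\Vc\to\R^m,\qquad
\Phi(x)=\big(\Phi_{i,j}(x)\big)_{(j,i)\in S}.
\]
\end{notation}

Replacing $x$ by $U_hx$ only permutes these $N$ numbers. Hence $\Phi$ is constant on orbits and induces a map $\hat\Phi:\hat{\Vc}\to\R^m$.

\subsection{Main results}

\begin{theor}[Balan--Tsoukanis \cite{BT}]\label{main}
Let $\bw\in\Vc^p$ and $S\subset[N]\times[p]$ be such that $\hat\Phi$ is injective. Then there are constants $0<a\le b<\infty$ for which
\[
a\,\dis([x],[y])\le\norm{\Phi(x)-\Phi(y)}\le b\,\dis([x],[y])
\qquad\text{for all }x,y\in\Vc .
\]
\end{theor}

Max filter banks are the case $S=\{1\}\times[p]$. Our proof also yields the next two statements. The first is the main theorem of \cite{BTW}.

\begin{cor}\label{linear}
Let $\ell:\R^m\to\R^q$ be linear. If $\ell\circ\hat\Phi$ is injective, then it is bi-Lipschitz.
\end{cor}

\begin{cor}\label{explicit}
Assume that $\hat\Phi$ is injective. In the Euclidean space $\Vc\times\Vc$ consider the finite set
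\[
W=\{(U_gw_i,-U_hw_i):\ g,h\in G,\ i\in[p]\}.
\]
Let $\delta$ be the smallest nonzero distance from a vector of $W$ to the span of a (possibly empty) subset of $W$. Then Theorem \ref{main} holds with
\[
b=\Big(\sum_{(j,i)\in S}\norm{w_i}^2\Big)^{1/2},
\qquad
a=b\,\Big(1+\frac{\sqrt2\,b}{\delta}\Big)^{-2d}.
\]
\end{cor}

\begin{rem}
These constants are not sharp in general. See \cite{BT} for a finer upper bound, and \cite{MQ,T} for results on the optimal constants.
\end{rem}

\section{Stability of the Coorbit Embedding}\label{sec:stab}

We prove the upper bound first, because the proof of the lower bound uses it.

\subsection{Upper Lipschitz bound}

Fix $b>0$ with $b^2\ge\sum_{(j,i)\in S}\norm{w_i}^2$.

\begin{lem}\label{upper}
For all $x,y\in\Vc$ we have $\norm{\Phi(x)-\Phi(y)}\le b\,\dis([x],[y])$.
\end{lem}

\begin{proof}
At least $j$ elements $g\in G$ satisfy $\ip{U_gw_i}{x}\ge\Phi_{i,j}(x)$. By the Cauchy--Schwarz inequality, each of them satisfies $\ip{U_gw_i}{y}\ge\Phi_{i,j}(x)-\norm{w_i}\norm{x-y}$. Therefore
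\[
\Phi_{i,j}(y)\ge\Phi_{i,j}(x)-\norm{w_i}\norm{x-y}.
\]
The same holds with $x$ and $y$ exchanged, so summing squares over $S$ gives $\norm{\Phi(x)-\Phi(y)}\le b\norm{x-y}$. Now replace $y$ by a point of $[y]$ nearest to $x$.
\end{proof}

\subsection{Lower Lipschitz bound}

Assume that $\hat\Phi$ is injective. For $z=(x,y)\in\Vc\times\Vc$ put
\[
D(z)=\Phi(x)-\Phi(y),\qquad
\rho(z)=\dis([x],[y]),\qquad
\norm{z}_+=\norm{x}+\norm{y}.
\]
Let $\Lambda$ be the finite set of linear forms
\[
(x,y)\mapsto\ip{U_gw_i}{x}-\ip{U_hw_i}{y},
\qquad g,h\in G,\quad i\in[p].
\]
We use three facts, valid for all $z,z'\in\Vc\times\Vc$.
\begin{enumerate}
\item[(A)] If $D(z)=0$, then $\rho(z)=0$.
\item[(B)] Each coordinate of $D(z)$ equals $\lambda(z)$ for some $\lambda\in\Lambda$, which may depend on $z$.
\item[(C)] $|\rho(z)-\rho(z')|\le\norm{z-z'}_+$ and $\norm{D(z)-D(z')}\le b\norm{z-z'}_+$.
\end{enumerate}
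Fact (A) is the injectivity hypothesis, (B) holds by the definition of $\Phi$, and (C) follows from the triangle inequality and Lemma \ref{upper}.

\begin{lem}\label{lower}
For every linear subspace $E\subset\Vc\times\Vc$ there is a constant $0\le C_E<\infty$ such that $\rho(z)\le C_E\norm{D(z)}$ for all $z\in E$.
\end{lem}

\begin{proof}
We use induction on $\dim E$. For $E=\{0\}$ take $C_E=0$.

Let $\dim E\geq1$. For each $\lambda\in\Lambda$ that is not identically zero on $E$, fix a vector $u_\lambda\in E$ with $\lambda(u_\lambda)=1$, and let $C_\lambda$ be the constant that the induction hypothesis gives for $E\cap\ker\lambda$. Define
\begin{equation}\label{rec}
C_E=\max_\lambda\big(C_\lambda+(1+bC_\lambda)\norm{u_\lambda}_+\big),
\end{equation}
where the maximum runs over these finitely many forms, and is $0$ if there are none.

Let $z\in E$. If $D(z)=0$, we are done by (A). Otherwise $D(z)$ has a nonzero coordinate, so (B) gives $\lambda\in\Lambda$ with $0<|\lambda(z)|\le\norm{D(z)}$. The point $z'=z-\lambda(z)u_\lambda$ lies in $E\cap\ker\lambda$, and $\norm{z-z'}_+\le\norm{u_\lambda}_+\norm{D(z)}$. By (C) and the induction hypothesis,
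\begin{align*}
\rho(z)&\le\rho(z')+\norm{z-z'}_+\\
&\le C_\lambda\norm{D(z')}+\norm{z-z'}_+\\
&\le C_\lambda\norm{D(z)}+(1+bC_\lambda)\norm{z-z'}_+
\ \le\ C_E\norm{D(z)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma \ref{upper}. For the lower bound, apply Lemma \ref{lower} to $E=\Vc\times\Vc$ and put $a=1/\max(C_E,1/b)$.
\end{proof}

\begin{rem}
The coorbits may be sorted in different orders at $z$ and at $z'$, so the chosen coordinate of $D$ need not vanish at $z'$. The proof does not require it to. It needs only that $z'$ lies in a smaller subspace from a finite list, and that $D(z')$ is controlled by (C). This is why ties, stabilizers and regions of linearity never have to be examined.
\end{rem}

\section{Linear maps and explicit constants}\label{sec:more}

In this section we prove the two corollaries. The first rests on the fact that Lemma \ref{lower} uses nothing beyond (A), (B) and (C). The second comes from solving the recursion \eqref{rec}.

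\begin{proof}[Proof of Corollary \ref{linear}]
By Lemma \ref{upper}, the map $\ell\circ\hat\Phi$ is Lipschitz with constant $\norm{\ell}b$. Let $(\ell_{rk})$ be the matrix of $\ell$. Replace $D$ by $\ell\circ D$, replace $b$ by $\norm{\ell}b$, and replace $\Lambda$ by the finite set
\[
\Big\{\sum_{k=1}^m\ell_{rk}\lambda_k:\ r\in[q],\ \lambda_1,\dots,\lambda_m\in\Lambda\Big\}.
\]
Facts (B) and (C) remain true, and (A) is the injectivity of $\ell\circ\hat\Phi$. Hence the proof of Lemma \ref{lower} applies unchanged and gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Since $d\ge1$ and $\hat\Phi$ is injective, $w_i\neq0$ for some $(j,i)\in S$. Thus $b>0$ and $\delta$ is well defined. Put $\kappa=1+\sqrt2\,b/\delta$. The forms in $\Lambda$ are exactly the forms $\ip{v}{\cdot}$ with $v\in W$. We claim that whenever $E=W_0^\perp$ with $W_0\subset W$, the constant in Lemma \ref{lower} can be chosen so that
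\[
1+bC_E\le\kappa^{\dim E}.
\]

This is clear for $E=\{0\}$. In the induction step, let $\lambda=\ip{v}{\cdot}\in\Lambda$ be nonzero on $E$, and let $P$ be the orthogonal projection onto $E$. The number $\norm{Pv}$ is nonzero and equals the distance from $v$ to the span of $W_0$, so $\norm{Pv}\ge\delta$. Choose $u_\lambda=Pv/\norm{Pv}^2$. Then $\lambda(u_\lambda)=1$ and
\[
\norm{u_\lambda}_+\le\sqrt2\,\norm{u_\lambda}\le\sqrt2/\delta .
\]
The subspace $E\cap\ker\lambda=(W_0\cup\{v\})^\perp$ is again of the required form, so by induction
\[
1+b\big(C_\lambda+(1+bC_\lambda)\norm{u_\lambda}_+\big)
=(1+bC_\lambda)(1+b\norm{u_\lambda}_+)\le\kappa^{\dim E-1}\kappa .
\]
By \eqref{rec}, this proves the claim. Taking $W_0=\emptyset$ gives $C_{\Vc\times\Vc}\le\kappa^{2d}/b=1/a$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BHS} R.~Balan, N.~Haghani and M.~Singh, \emph{Permutation invariant representations with applications to graph deep learning}, arXiv:2203.07546 (2022).

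\bibitem{BT} R.~Balan and E.~Tsoukanis, \emph{G-invariant representations using coorbits: bi-Lipschitz properties}, arXiv:2308.11784 (2023).

\bibitem{BTW} R.~Balan, E.~Tsoukanis and M.~Wellershoff, \emph{Stability of sorting based embeddings}, arXiv:2410.05446 (2024).

\bibitem{CIMP} J.~Cahill, J.~W.~Iverson, D.~G.~Mixon and D.~Packer, \emph{Group-invariant max filtering}, arXiv:2205.14039 (2022).

\bibitem{H} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

\bibitem{MQ} D.~G.~Mixon and Y.~Qaddura, \emph{Injectivity, stability, and positive definiteness of max filtering}, arXiv:2212.11156 (2022).

\bibitem{R} S.~M.~Robinson, \emph{Some continuity properties of polyhedral multifunctions}, Math. Programming Stud. 14 (1981), 206--214.

\bibitem{SDDA} Y.~Sverdlov, Y.~Davidson, N.~Dym and T.~Amir, \emph{FSW-GNN: a bi-Lipschitz WL-equivalent graph neural network}, Proceedings of the Fourth Learning on Graphs Conference (2025); arXiv:2410.09118.

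\bibitem{T} E.~Tsoukanis, \emph{Distortion of random max filters over reflection groups}, arXiv:2611.00305 (2026).

\end{thebibliography}
\end{document}
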